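\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\bra{\langle}
\def\ket{\rangle}
\def\tr{\operatorname{tr}}
\def\no{\varnothing}

\begin{document}
\title{Optimal fetching algorithms in thermal and partially pure ensemble quantum computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ensemble quantum computer can fetch the marked items of an unsorted database
with few queries, provided that it has enough molecules. We determine how many.
Consider a thermal ensemble in which the squared spin polarizations of a molecule
sum to $\mu\le1/2$. To fetch all of at most $r$ marked items among $N$ with $T$
queries per molecule, $\Theta\big(\mu^{-1}[(N/T)\ln N+r\ln(eN/r)]\big)$ molecules
are necessary and sufficient. For one molecule with $k$ pure qubits and any number
of unpolarized ones, detecting a marked item takes $\Theta(N/2^{k/2})$ queries when
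$2^k\le2N$. This improves the known lower bound $\Omega(N/2^k)$, and we also obtain
the leading constant for exact and for one-sided detection. For an arbitrary initial
state, the number of molecules needed to fetch one item is given by the spectrum of
the state to within a factor $O(\log N)$.
\end{abstract}
\pacs{03.67.Lx, 76.60.-k, 89.70.+c}
\maketitle

A quantum computer may be a single well-controlled system, or an ensemble of
identical systems that are driven and observed together. Liquid
NMR~\cite{cory,gersh} is the standard ensemble quantum computer (EQC). Its
molecules are plentiful, but their spins are only weakly polarized. An algorithm
for an EQC therefore uses three resources: time, molecules and polarization.

Unsorted database search is a natural problem on which to compare them. With pure
states the answer is known. Grover's algorithm~\cite{grover} finds one of $N$ items
with $O(\sqrt N)$ queries, and $M$ computers making $T$ queries each need
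$MT^2=\Omega(N)$~\cite{bbbv,zalka}. Liouville space computation~\cite{madi} makes
use of mixed states instead. In this mode Br\"uschweiler's algorithm needs
$\log_2N$ queries~\cite{brusch}, and the fetching algorithm of Xiao and Long needs
one~\cite{xiaolong}. Long and Xiao realized the latter on seven qubits and showed
that it runs directly from thermal equilibrium~\cite{source}. They later combined
it with Grover's algorithm for molecules having both pure and unpolarized
qubits~\cite{pqc}.

Less is known about the limits of search with mixed states. The cost of a finite
ensemble or a low polarization has been computed for particular
algorithms~\cite{arvind,braun,biham,kott}. With one pure qubit and all others
unpolarized, every algorithm needs $\Omega(N)$
queries~\cite{kl,boixo,jacobs,shao}. With $k$ pure qubits the same reasoning gives
$\Omega(N/2^k)$, as in the recent work of Shao~\cite{shao}. Girish obtained a
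dependence $2^{k/2}$ for a different quantity, the Fourier growth at levels two and
higher~\cite{girish}. To our knowledge, no matching bounds have been given for
search with general $k$, or for fetching from the thermal state.

In this paper we give such bounds. The main tool is a limit on how fast queries can
rotate a whole subspace. From it we obtain the number of thermal molecules needed
for fetching, up to a constant factor, for all numbers of queries and of marked
items. We then treat $k$ pure qubits, and finally arbitrary initial states. The
work is theoretical throughout.

We first describe the model. A molecule has $m\ge n+1$ qubits, where $N=2^n$ and
$n\ge6$. Its basis states are $|b,x,w\ket$, with an ancilla bit $b$, an address $x$
and a label $w$ for the remaining qubits. The label takes $d$ values, so the
dimension is $D=2^m=2Nd$. A database is a Boolean function $f$ of the address, and a
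query is $U_f|b,x,w\ket=|b\oplus f(x),x,w\ket$. A pulse sequence with $T$ queries is
\begin{equation}
W_f=V_TU_fV_{T-1}\cdots V_1U_fV_0,
\end{equation}
where the $V_t$ are arbitrary unitaries on the molecule, independent of $f$. For an
operator $X$ we write $X_f=W_fXW_f^\dagger$. The subscript $\no$ denotes the database
with no marked item, and the subscript $x$ the one in which only $x$ is marked. With
$|\pm\ket=(|0\ket\pm|1\ket)/\sqrt2$,
\begin{equation}
U_\no=1,\qquad U_x=1-2P_x,\qquad P_x=\sum_w|-,x,w\ket\bra-,x,w|.
\end{equation}
The projectors $P_x$ have rank $d$ and are mutually orthogonal. The uniform average
over $x$ is written $\mathbb E_x$.

The ensemble consists of $M$ molecules, each starting in a state $\rho$. A molecule
used in several scans is counted once per scan. The sequences are fixed in advance
and may differ between molecules. There is no relaxation, measurement or
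intermolecular coupling during a sequence, and any joint measurement is allowed at
the end. Let $M_r(T)$ be the least $M$ for which sequences with at most $T$ queries
identify $f$ with probability at least $2/3$, for every $f$ with at most $r$ marked
items. All constants implied by $O$, $\Omega$ and $\Theta$ are absolute.

Our basic estimate is the following. \emph{Let $\Pi$ be a projector of rank $R=sD$,
and let $\phi_1(x),\dots,\phi_R(x)\in[0,\pi/2]$ be the principal angles between the
ranges of $\Pi_x$ and $\Pi_\no$. Every sequence with $T$ queries satisfies}
\begin{equation}
\mathbb E_x\sum_{j=1}^R\phi_j(x)\le2Td\,\arcsin\sqrt{\min(2s,1/2)} .
\label{angles}
\end{equation}

The proof extends the hybrid argument~\cite{bbbv}, in the angular form of Dohotaru
and H{\o}yer~\cite{dh}, from vectors to subspaces. We use the theorem of Qiu, Zhang
and Li that the sum $\delta$ of the principal angles is a unitarily invariant metric
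on subspaces of a given dimension~\cite{qiu}. Replace the queries $U_x$ by the
identity one at a time, beginning with the first. The triangle inequality gives
\begin{equation}
\delta(\Pi_x,\Pi_\no)\le\sum_{t=1}^T\delta(U_xQ_tU_x,Q_t),
\label{hybrid}
\end{equation}
where $Q_t=V_{t-1}\cdots V_0\Pi V_0^\dagger\cdots V_{t-1}^\dagger$ does not depend
on $x$. The cosines of the angles in term $t$ are the singular values of
$Q_tU_xQ_t$ on the range of $Q_t$. They equal $|1-2u|$, where $u$ runs over the
eigenvalues of $Q_tP_xQ_t$ on that range. Each angle is thus
\[
\arccos|1-2u|\le2q(u),\qquad q(u)=\arcsin\sqrt{\min(u,1/2)} .
\]
For each $x$ at most $d$ of the eigenvalues are nonzero. List these and pad the
list with zeros to length $d$. The resulting $Nd$ numbers have sum
$\sum_x\tr P_xQ_t\le R$, so their mean is at most $2s$. Since $q$ is concave and
nondecreasing, term $t$ averages to at most $2d\,q(2s)$. This proves
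Eq.~(\ref{angles}).

We have $\tr[\Pi_x(1-\Pi_\no)]=\sum_j\sin^2\phi_j\le\sum_j\phi_j$ and
$q(2s)\le\pi\sqrt s/2$. The trace is unchanged when $\Pi$ is replaced by $1-\Pi$.
Hence
\begin{equation}
\mathbb E_x\tr[\Pi_x(1-\Pi_\no)]=\mathbb E_x\tr[(1-\Pi_x)\Pi_\no]
\le\frac{\pi TD}{2N}\sqrt{\min(s,1-s)} .
\label{leak}
\end{equation}

We now turn to thermal equilibrium. The spins may belong to different nuclear
species, so we take
\begin{equation}
\rho=\bigotimes_{j=0}^{m-1}\frac{1+\epsilon_j\sigma_z^j}{2},\qquad
\mu=\sum_j\epsilon_j^2 .
\label{thermal}
\end{equation}
Our main result is that \emph{for $0<\mu\le1/2$, every $T\ge1$ and every
$1\le r\le N$,}
\begin{equation}
M_r(T)=\Theta\left(\frac1\mu\left[\frac NT\ln N+r\ln\frac{eN}{r}\right]\right).
\label{main}
\end{equation}
At the usual polarization of about $10^{-5}$, the condition on $\mu$ admits
molecules with up to $5\times10^9$ spins.

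For the proof put $\beta_j=\operatorname{artanh}\epsilon_j$,
$A=\sum_j\beta_j\sigma_z^j$ and $\nu=\sum_j\beta_j^2$. Since
$\epsilon_j^2\le\beta_j^2\le\epsilon_j^2/(1-\epsilon_j^2)$, we have
$\mu\le\nu\le2\mu\le1$. Also $\rho=e^A/(DZ)$, where $Z=\prod_j\cosh\beta_j$ lies
between $1$ and $e^{\nu/2}$.

We begin with the lower bound, and estimate the relative entropy
$S(\rho_x\|\rho_\no)$. The two states have the same spectrum, so it equals
$\tr[(\rho_\no-\rho_x)A_\no]$. Let $\Pi^u$ project onto the eigenvalues of $A$ above
$u$. Then $e^A=\int e^u\Pi^u\,du$. Likewise $A$ is, up to a multiple of the
identity, the integral of $\Pi^v$ over any bounded interval containing its
spectrum. Therefore
\begin{equation}
S(\rho_x\|\rho_\no)=\frac1{DZ}\iint e^u\,
\tr[(\Pi^u_\no-\Pi^u_x)\Pi^v_\no]\,du\,dv .
\label{layers}
\end{equation}
The trace equals $\tr[\Pi^u_x(1-\Pi^v_\no)]$ for $u\ge v$, and
$\tr[(1-\Pi^u_x)\Pi^v_\no]$ for $u<v$. The projectors are nested, so in both cases
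the trace does not decrease if both superscripts are set to $u$, or both to $v$.
Equation~(\ref{leak}) then applies. By Hoeffding's inequality, the relative rank $s$
of $\Pi^u$ obeys $\min(s,1-s)\le e^{-u^2/2\nu}$. Taking the geometric mean of the
bounds at $u$ and at $v$, we find
\begin{equation}
\mathbb E_xS(\rho_x\|\rho_\no)\le\frac{\pi T}{2N}\iint e^{u-(u^2+v^2)/8\nu}\,du\,dv
=4\pi^2\nu e^{2\nu}\frac TN\le600\,\frac{\mu T}{N}.
\label{entropy}
\end{equation}

Suppose that $f$ is uniform over $\Gamma\ge64$ databases and is identified with
probability at least $2/3$. By Fano's inequality the measurement yields information
at least $\frac23\ln\Gamma-\ln2\ge\frac12\ln\Gamma$. By Holevo's
bound~\cite{holevo} this information is at most the mean relative entropy of the
final state with respect to any fixed reference state. For a product reference
state, that quantity is a sum over molecules.

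Take first the $N$ databases with one marked item, with reference $\rho_\no$ for
each molecule. Equation~(\ref{entropy}) gives $M\ge N\ln N/(1200\mu T)$. Take next
all databases with at most $r$ marked items, with reference $1/D$. Their number is
at least $\max\{(N/r)^r,2^r\}$, and so
\begin{equation}
(eN/r)^{r/3}\le\Gamma\le(eN/r)^r,
\label{count}
\end{equation}
the upper bound being standard. Each molecule contributes
$S(\rho\|1/D)\le\ln(D\tr\rho^2)\le\mu$, whence $M\ge r\ln(eN/r)/(6\mu)$. Together
these prove the lower bound in Eq.~(\ref{main}).

The algorithm that attains it has three steps. The first step sorts the
populations, as in optimal polarization transfer~\cite{sorensen,sv}. Order the
eigenvalues of $\rho$ as $\lambda_1\ge\dots\ge\lambda_D$, and assign to each
$i\le D/2$ its own pair $(y,w)$. Permute the basis so that $|0,y,w\ket$ has
population $\lambda_i$ and $|1,y,w\ket$ has population $\lambda_{i+D/2}$. Each pair
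is one line of the ancilla spectrum. We claim that every line is now strong:
\begin{equation}
\big(\sqrt{\lambda_i}-\sqrt{\lambda_{i+D/2}}\big)^2\ge\frac{\mu}{300D}
\qquad(i\le D/2).
\label{gap}
\end{equation}

To see this, note that at least half of the basis states have $|A|\ge\sqrt\nu/6$.
If some $|\beta_j|\ge\sqrt\nu/6$, this holds for at least one of any two states
that differ only in spin $j$. Otherwise we use the Berry--Esseen theorem, whose
constant is less than 1~\cite{beek}. It puts the distribution function of
$A/\sqrt\nu$ within $\sum_j|\beta_j|^3/\nu^{3/2}\le1/6$ of the standard normal one.
The fraction of states with $|A|<\sqrt\nu/6$ is then at most
$1/(3\sqrt{2\pi})+1/3<1/2$.

The spectrum of $A$ is symmetric about zero. Its four quarters, in decreasing
order, therefore satisfy $A\ge\sqrt\nu/6$, $A\ge0$, $A\le0$ and $A\le-\sqrt\nu/6$.
The sorting pairs the first quarter with the third and the second with the fourth.
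The left side of Eq.~(\ref{gap}) is thus at least
$(1-e^{-\sqrt\nu/12})^2/(DZ)\ge\nu e^{-2/3}/(144D)$, which proves the claim.

The second step makes the queries. Choose permutations $\pi_1,\dots,\pi_T$ of the
addresses. For each $t$, apply $\pi_t$ to the address, query, and undo $\pi_t$. The
line $(y,w)$ ends up inverted exactly when
\begin{equation}
c_f(y)=f(\pi_1(y))\oplus\dots\oplus f(\pi_T(y))
\end{equation}
equals 1. (Parities were computed on thermal ensembles in Ref.~\cite{parity}. Here
they serve as an error-correcting code for the database.) We use two scans of $M/2$
molecules, both preceded by sorting. One scan runs this sequence, and the other
makes a single plain query.

Write $|h|$ for the number of ones of a Boolean function $h$. If $h=f\oplus f'$,
the spectra for $f$ and $f'$ differ at $\Delta(h)=|h|+|c_h|$ addresses in the two
scans together. We claim that the permutations can be chosen so that
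\begin{equation}
\Delta(h)\ge2^{-23}\min(T|h|,N)\quad\text{for all }h .
\label{distance}
\end{equation}
The proof is a random-graph argument of the kind used for low-density
codes~\cite{gallager,sipser}. The claim is immediate if $h=0$, if $T<8$, or if
$|h|>2^{-23}N$. In the remaining case put
\[
\omega=|h|,\qquad t=\min(T,\lfloor2^{-20}N/\omega\rfloor)\ge8,\qquad z=t\omega,
\qquad\eta=6z/N\le2^{-17}.
\]
Since $z\ge\min(T\omega,2^{-21}N)$, it suffices to have $|c_h|\ge z/2$.

Draw the permutations independently and uniformly, and condition on
$\pi_{t+1},\dots,\pi_T$. These contribute a fixed word $c'$ to $c_h$. The first $t$
permutations flip it at the $z$ positions $\pi_j^{-1}(x)$ with $j\le t$ and
$h(x)=1$. If $|c'|\ge2z$, then $|c_h|\ge z$. Otherwise reveal the positions one by
one, and call a position bad if it lies in the support of $c'$ or repeats an
earlier position. Given the earlier ones, each is bad with probability at most
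$3z/(N-\omega)\le\eta$. A good position raises the weight by one, and a bad one
lowers it by at most one. So $|c_h|<z/2$ requires more than $z/4$ bad positions,
which has probability at most $2^z\eta^{z/4}$. There are at most
$(eN/\omega)^\omega=(6et/\eta)^\omega$ functions of weight $\omega$. As
$t/4-1\ge t/8$, the probability that any of them fails is at most
\[
\big(6et\,2^t\eta^{t/8}\big)^\omega\le\big(6et\,2^{-9t/8}\big)^\omega<3^{-\omega}.
\]
The sum over $\omega\ge1$ is below $1/2$, which proves Eq.~(\ref{distance}).

The third step measures in the computational basis and outputs the most likely
database among those with at most $r$ marked items. The likelihood ratios depend
only on the population difference across each line, that is, on the signed peak
heights of the ancilla spectrum. We use Bhattacharyya's bound: under a distribution
$p$, the event that $p'$ is at least as likely has probability at most the overlap
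$\sum\sqrt{pp'}$. The overlap is multiplicative over molecules. For one molecule,
each differing line lowers it from 1 by the left side of Eq.~(\ref{gap}), and each
address has $d=D/2N$ lines. So $f'$ is preferred to $f$ with probability at most
$\exp[-\mu M\Delta(f\oplus f')/(1200N)]$.

Put $\alpha=2^{-23}\mu M/(1200N)$. By Eqs.~(\ref{count}) and (\ref{distance}) the
error probability is at most
\begin{equation}
\sum_{\omega\ge1}\big(Ne^{-\alpha T}\big)^\omega+(eN/r)^re^{-\alpha N}.
\end{equation}
Once $\alpha N$ is at least twice the square bracket in Eq.~(\ref{main}), this is
at most $2/(N-1)<1/3$. The proof of Eq.~(\ref{main}) is complete.

We can now compare with the algorithm of Refs.~\cite{xiaolong,source}, which applies
one query to the unsorted thermal state. There
$\mathbb E_xS(\rho_x\|\rho_\no)=2\epsilon_0\beta_0/N$, where spin 0 is the ancilla.
By the argument above it needs $\Omega(N\ln N/\epsilon_0^2)$ molecules, however it
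is read out. For $r\le N/T$ the present algorithm needs fewer by a factor of order
$T\mu/\epsilon_0^2$, which is $mT$ for equal polarizations, and no sequence gains
more. The optimal sequence merely permutes basis states, so interference gives at
most a constant advantage in this regime. For $r=N$, about $\ln N$ queries already
read the entire database from $O(N/\mu)$ molecules, and further queries do not
reduce this order.

Interference does help when some qubits are pure, and here Eq.~(\ref{angles}) is
sharp enough to give the leading constant. Let one molecule have $k$ pure qubits,
$2\le k\le n+1$, with all others unpolarized. It must decide whether no item or one
item is marked. Put
\[
K=2^{k-1},\qquad B=N/K,\qquad\theta=\arcsin K^{-1/2},\qquad
\Phi=\min(2T\theta/B,\pi/2).
\]
Our second result is that \emph{the least number $T_*$ of queries that decides with
certainty obeys}
\begin{equation}
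B\,\frac{\pi}{4\theta}\le T_*\le B\left\lceil\frac{\pi}{4\theta}\right\rceil,
\qquad\text{so}\qquad
T_*=\Big(\frac\pi4+O(K^{-1/2})\Big)\frac N{\sqrt K}.
\label{clean}
\end{equation}
\emph{Error probability $p<1/2$ requires $T\ge(B/2\theta)\arcsin(1-2p)$. If false
alarms are forbidden, the best detection probability lies between
$G(\Phi)-O(\theta+1/B)$ and $G(\Phi)$, where $G$ is the least concave majorant of
$\sin^2$ on $[0,\pi/2]$.} Explicitly, let $\phi_*\approx1.166$ solve
$\tan\phi_*=2\phi_*$, the angle familiar from restarting Grover's
algorithm~\cite{bbht}. Then $G(\Phi)=\Phi\sin^2\phi_*/\phi_*$ below $\phi_*$, and
$G(\Phi)=\sin^2\Phi$ above it.

For the lower bounds, write $\rho=\Pi/R$ with $R=Bd$ and $2s=1/K$. By
Eq.~(\ref{angles}) the mean of $\phi_j(x)$ over $j$ and $x$ is at most $\Phi$. The
trace distance between $\rho_x$ and $\rho_\no$ is $R^{-1}\sum_j\sin\phi_j(x)$, and
by concavity its average is at most $\sin\Phi$. Error $p$ requires a distance of at
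least $1-2p$ for every $x$. This gives the stated bound on $T$, and $p=0$ gives the
left inequality of Eq.~(\ref{clean}). If false alarms are forbidden, the
measurement operator that reports a marked item is at most $1-\Pi_\no$. Its
probability is then at most $R^{-1}\sum_j\sin^2\phi_j(x)$, which averages to at
most $G(\Phi)$.

These bounds are met by the familiar use of Grover's algorithm on one block at a
time. As in Ref.~\cite{pqc}, put the pure qubits in the ancilla and in $k-1$ address
bits. The other address bits select one of $B$ blocks uniformly at random. For an
angle $\theta'\le\theta$, prepare the pure qubits in
\[
|\psi\ket=\big(a|-\ket+\sqrt{1-a^2}\,|+\ket\big)|+\ket^{\otimes(k-1)},\qquad
a=\sqrt K\sin\theta',
\]
which is the usual amplitude adjustment~\cite{bhmt}. A round consists of $L$
applications of $(2|\psi\ket\bra\psi|-1)U_f$, followed by a cyclic increment of the
block number. A round on an empty block fixes $|\psi\ket$ and preserves its
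orthogonal complement. A round on the marked block rotates $|\psi\ket$ by
$2L\theta'$.

After $J\le B$ rounds we test whether the state has left $|\psi\ket$. There are no
false alarms, and a marked item is detected with probability
$(J/B)\sin^2(2L\theta')$. The choice $J=B$, $L=\lceil\pi/4\theta\rceil$,
$\theta'=\pi/4L$ gives certainty. To approach $G(\Phi)$ take $\theta'=\theta$. Use
$J=B$ and $L=\lfloor\Phi/2\theta\rfloor$ if $\Phi\ge\phi_*$, and otherwise use
$L=\lceil\phi_*/2\theta\rceil$ and $J=\lfloor T/L\rfloor$. This proves the second
result. For $k=n/2$, where the earlier bounds give $\Omega(N^{1/2})$, the true
cost is $\Theta(N^{3/4})$.

The analysis extends to an arbitrary initial state $\rho\ne1/D$. Let its
eigenvalues be $\lambda_1\ge\dots\ge\lambda_D$, and let
$\bar\lambda=\lambda_{D/2}$, so that $\bar\lambda\le2/D$. For $1\le T\le N$ define
\begin{equation}
g_i=\big(\sqrt{\lambda_i}-\sqrt{\bar\lambda}\big)^2,\qquad\tau=\min(T,N/T),\qquad
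\kappa=\max\Big\{\sum_ig_ia_i:\ 0\le a_i\le\tau,\ \sum_ia_i^2\le D\Big\}.
\end{equation}
One may read $a_i$ as the speedup given to eigenvector $i$, at a cost of $a_i^2$
dimensions. Our third result is that \emph{for an absolute constant $C$,}
\begin{equation}
\frac{N}{756\,T\kappa}\le M_1(T)\le C\,\frac{N\ln N}{T\kappa}.
\label{general}
\end{equation}

For the lower bound, write $\sqrt\rho-\sqrt{\bar\lambda}=X+Y^+-Y^-$. Here $X$ is
the part belonging to the $H=\lfloor D/\tau^2\rfloor$ largest $g_i$, and $Y^\pm$ are
the positive and negative parts of the rest. Note that $H\ge D/2\tau^2$, because
$\tau^2\le N$. Let $\gamma^2$ be the sum of $g_i^2$ over the rest, and let $g'$ be
the largest $g_i$ there. With $\|\cdot\|_2$ the Hilbert--Schmidt norm,
\begin{equation}
\tau\|X\|_2^2\le\kappa,\qquad\sqrt D\,\gamma\le2\kappa .
\label{split}
\end{equation}
The first inequality follows by taking $a_i=\tau$ on the $H$ largest. For the
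second, assume $\gamma>0$. If $g'\sqrt D\le\tau\gamma$, take
$a_i=g_i\sqrt D/\gamma$ on the rest. Otherwise
$\sqrt D\gamma<g'D/\tau\le2\tau Hg'\le2\tau\|X\|_2^2$.

The ordinary hybrid argument gives
$\|(W_x-W_\no)X\|_2\le2\sum_t\|P_xV_{t-1}\cdots V_0X\|_2$. By the Cauchy--Schwarz
inequality its mean square is at most $4T^2\|X\|_2^2/N$. It is also at most
$4\|X\|_2^2$. Since $\|X_x-X_\no\|_2\le2\|(W_x-W_\no)X\|_2$ and
$\min(T^2/N,1)=T\tau/N$,
\begin{equation}
\mathbb E_x\|X_x-X_\no\|_2^2\le16T\kappa/N .
\end{equation}
For $Y=Y^\pm$ we use the Powers--St{\o}rmer inequality~\cite{powers}, which states
that $\|E-E'\|_2^2\le\|E^2-E'^2\|_1$ for positive semidefinite $E$ and $E'$. We then
repeat Eq.~(\ref{hybrid}) in the trace norm, with $Q_t$ now the conjugate of $Y^2$
by $V_{t-1}\cdots V_0$. Because $P_x$ has rank $d$,
\[
\|U_xQ_tU_x-Q_t\|_1\le4\|P_xQ_t\|_1\le4\sqrt d\,\|P_xQ_t\|_2 .
\]
Moreover $\mathbb E_x\|P_xQ_t\|_2\le\gamma/\sqrt N$. With Eq.~(\ref{split}) this
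gives
\begin{equation}
\mathbb E_x\|Y_x-Y_\no\|_2^2\le4T\gamma\sqrt{d/N}\le6T\kappa/N .
\end{equation}
Hence $\mathbb E_x\|\sqrt{\rho_x}-\sqrt{\rho_\no}\|_2^2\le3(16+6+6)T\kappa/N$.

This squared distance equals $2-2\tr\sqrt{\rho_x}\sqrt{\rho_\no}$. It is therefore
subadditive over molecules, and it is at least the squared trace distance.
Distinguishing $x$ from $\no$ requires a trace distance of $1/3$ between the
ensemble states. So $84MT\kappa/N\ge1/9$, which is the left inequality of
Eq.~(\ref{general}).

For the upper bound we run many Grover searches of different sizes inside one
molecule. Fix optimal $a_i$. One of the halves $i\le D/2$ and $i>D/2$ contributes at
least $\kappa/2$ to $\sum_ig_ia_i$. In that half we select some indices, called
sources, and positive integers $L_i$ such that
\begin{equation}
L_i\le\tau,\qquad L_i^2\le N/64,\qquad\sum_i4L_i^2\le D/4,\qquad
\sum_ig_iL_i\ge\kappa/256 .
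\label{sources}
\end{equation}
If its indices with $a_i\ge8$ contribute at least $\kappa/4$, take them, with
$L_i=\lfloor a_i/8\rfloor$. Otherwise the $g_i$ in that half sum to at least
$\kappa/32$, and we take the $D/16$ largest, with $L_i=1$.

Give each source its own cell of $K_i=4L_i^2$ basis vectors $|+,y,w\ket$, on which
queries act trivially. Let $|\psi_i\ket$ be their uniform superposition. We first
map eigenvector $i$ to $|\psi_i\ket$, and map $K_i-1$ eigenvectors from the other
half to a basis of its complement in the cell. The remaining eigenvectors are
mapped outside the cells. The final measurement is in this image of the eigenbasis.

Cell $i$ then undergoes $J_i=\lceil T/64L_i\rceil$ consecutive rounds of $L_i$
queries, which is possible since $J_iL_i\le T$. All cells share the same queries.
At the start of a round the vectors of the cell are exchanged, one after another,
with uniformly random vectors $|-,y,w\ket$ that no cell is currently using. After
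each query we reflect, within the span of these vectors, about their uniform
superposition. At the end of the round the exchanges are undone. The cells thus
evolve in mutually orthogonal subspaces.

Consider two databases $x$ and $x'\ne x$, where $x'$ may be $\no$. Let $\xi$ and
$\xi'$ count the draws of cell $i$ with address $x$ and $x'$, with $\xi'=0$ for
$x'=\no$. By symmetry a draw has a given address with probability $1/N$. Conditional
on all earlier draws, this probability is at most $2/N$, because at least $D/4$
vectors are always free. Put $p_i=J_iK_i/N$. Equation~(\ref{sources}) gives
$TL_i/16N\le p_i\le1/8$, and so
\begin{equation}
\Pr(\xi=1,\ \xi'=0)\ge\mathbb E[\xi-\xi(\xi-1)-\xi\xi']\ge p_i-4p_i^2
\ge\frac{TL_i}{32N}.
\label{hit}
\end{equation}

On this event, the outcome $|\psi_i\ket$ has probability $\lambda_i$ under $x'$.
Under $x$, exactly one round rotates $|\psi_i\ket$, by the angle
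$2L_i\arcsin(1/2L_i)\in[1,\pi/3]$. The outcome probability is then a convex
combination of the eigenvalues in the cell, with weight less than $1/2$ on
$\lambda_i$. The other eigenvalues come from the opposite half, so the probability
moves at least as far as $(\lambda_i+\bar\lambda)/2$. Its square root therefore
changes by at least $\sqrt{g_i}/4$. The overlap of the two outcome distributions is
thus at most $1-\Xi/32$, where $\Xi$ is the sum of $g_i$ over the sources for which
the event occurs. By Eqs.~(\ref{sources}) and (\ref{hit}),
$\mathbb E\,\Xi\ge2^{-13}T\kappa/N$.

Draw a sequence independently for each molecule and decode by maximum likelihood.
The error probabilities of the $N+1$ databases have expected sum at most
$N(N+1)\exp(-2^{-18}MT\kappa/N)$. So some fixed choice of sequences succeeds with
$M=O(N\ln N/T\kappa)$. Rounding $M$ up is harmless, as
$T\kappa/N\le\sum_ig_i\le3$. This proves Eq.~(\ref{general}).

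One sequence common to all molecules suffices if each carries $n+O(\log n)$ further
unpolarized spins. Indeed $\Xi\le32N\,\mathbb E\,\Xi$ by Eq.~(\ref{hit}). Chernoff's
bound then gives a list of $O(N\ln N)$ sequences on which $\Xi$ averages to at least
$\mathbb E\,\Xi/2$ for every pair of databases. The added spins select a sequence
from the list and are measured at the end.

Both ends of Eq.~(\ref{general}) are attained up to constants. A pure state running
Grover's algorithm attains the left one. A thermal state with $\mu\le1/2$ attains
the right one, by Eq.~(\ref{main}), since Eq.~(\ref{gap}) gives
$\kappa\ge\sum_ig_i=\Omega(\mu)$.

Equation~(\ref{general}) also shows that purity limits the speedup. Put
$F=D\tr\rho^2$. From $g_i\le\max(\lambda_i,2/D)$ and the Cauchy--Schwarz inequality,
$\kappa\le\sqrt{F+4}$. For every initial state and $T\le N$, the total number of
queries therefore obeys
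\begin{equation}
T\,M_1(T)=\Omega\big(N/\sqrt F\big).
\label{purity}
\end{equation}
With $k$ pure qubits $F=2^k$. The parallel mode of Ref.~\cite{pqc} uses $O(N/2^k)$
molecules and $O(2^{k/2})$ queries, so its total is optimal up to a constant.

For the thermal state~(\ref{thermal}) at any temperature,
$F=\prod_j(1+\epsilon_j^2)$. Equation~(\ref{purity}) is then tight within a factor
$O(\ln N)$ whenever $F\ge32$ and $\tau\ge4F^{3/2}$. To see this, take
$a_i=D\lambda_i/\sqrt F$ on the indices with $8\le D\lambda_i\le\tau\sqrt F$, and
$a_i=0$ elsewhere. These indices have $g_i\ge\lambda_i/4$. Under the probability
weights $D\lambda_i^2/F$, the indices below this range have weight at most
$8/F\le1/4$. The mean of $D\lambda_i$ under these weights is
$\prod_j(1+3\epsilon_j^2)/F\le F^2$. By Markov's inequality the indices above the
range have weight at most $F^{3/2}/\tau\le1/4$. Hence $\kappa\ge\sqrt F/8$.

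For many weakly polarized spins the best speedup is thus
$\sqrt F=e^{(1+o(1))\mu/2}$, apart from the logarithm. By conservation of entropy,
closed-system cooling~\cite{sv} yields at most $k=(1+o(1))\mu/(2\ln2)$ pure qubits.
Searching with these and treating the other spins as unpolarized, as proposed in
Ref.~\cite{pqc}, gains at most $O(2^{k/2})=O(e^{(1+o(1))\mu/4})$. Searching directly
from the thermal state doubles the exponent.

In summary, we have determined up to a constant factor how many thermal molecules
are needed to fetch all marked items with a given number of queries, when
$\mu\le1/2$. We have also shown that search with $k$ pure qubits costs
$\Theta(N/2^{k/2})$ queries, and have found the ensemble size for one marked item and
any initial state to within a logarithm. The lower bounds allow arbitrary unitaries
and final measurements. They do not cover sequences chosen adaptively between scans,
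or contact with a heat bath during a sequence. The algorithms assume ideal gates and
a fully resolved readout limited only by statistical noise. We have not optimized the
constants in Eqs.~(\ref{main}) and (\ref{general}), the number of gates between
queries, or the decoding time.

\end{document}
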